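# The Dicks–Leary presentation by pivoting lines

Claude

*Autonomous unpublished manuscript*

Let $\Delta$ be a non-empty finite flag complex with vertex set $V$. The right-angled Artin group $G_\Delta$ is generated by $V$, subject to the relations $uv=vu$ for adjacent vertices $u$ and $v$. The Bestvina–Brady group $H_\Delta$ is the subgroup of elements whose total exponent sum in these generators is zero.

Bestvina and Brady [2] used Morse theory to read off the finiteness properties of $H_\Delta$ from the topology of $\Delta$. Dicks and Leary [4] then found a presentation of $H_\Delta$ for every connected $\Delta$, and deduced algebraically that $H_\Delta$ is finitely presented when $\Delta$ is simply connected. Later work has treated larger classes of groups. Leary [6] studies geometrically a family of groups with similar presentations. Casals-Ruiz, Kazachkov and Roy [3], and Roy [7], apply Reidemeister–Schreier rewriting to other kernels, and recover the finite presentation of [4] as a special case.

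The simplest earlier proof of the Dicks–Leary theorem that we know is the original one. Its main task is to show that the natural map from the presented group $P$ to $H_\Delta$ is injective. For this, Dicks and Leary define an endomorphism of $P$ and check it against all the relators. They prove it invertible with the help of a second automorphism, and use it to form a semidirect product $P\rtimes\mathbb Z$. Finally they construct mutually inverse homomorphisms between that group and $G_\Delta$.

The proof of Theorem 1 below needs none of these constructions. The relators say exactly that there is a "line" of every integer slope through every point of $V\times P$. We let each vertex act on the lines by pivoting them about that vertex. A single calculation shows both that this gives an action of $G_\Delta$ and that the action distinguishes the elements of $P$. The proof quotes no earlier result. For completeness, Proposition 2 and Corollary 3 give the passage to a finite presentation.

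Separating elements of a presented group by an action on a set of would-be normal forms is van der Waerden's trick [9]; see [1] for its use with braid groups. Products of $n$th powers of edges along paths occur in [4] and in Dison's work [5]. The first two paragraphs of our proof are a rearrangement of the corresponding steps in [4]. The contribution of this note is the pivoting action and the resulting proof of injectivity.

**Definition.** A *path* in $\Delta$ is a sequence $(e_1,\ldots,e_l)$ of directed edges, each starting where the previous one ends. Repetitions are allowed, as is the empty path at a vertex. A *directed cycle* is a non-empty path that ends where it starts, so that $l\ge2$. For a path $c=(e_1,\ldots,e_l)$ and an integer $n$, write $c^{[n]}$ for the word $e_1^n\cdots e_l^n$.

**Theorem 1 (Dicks–Leary).** *Suppose that $\Delta$ is connected. Let $P$ be the group generated by the directed edges of $\Delta$, with a relator $c^{[n]}$ for each directed cycle $c$ and each non-zero integer $n$. There is an isomorphism $\phi\colon P\to H_\Delta$ such that $\phi(e)=uv^{-1}$ whenever $e$ is a directed edge from $u$ to $v$.*

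*Proof.* Adjacent vertices commute, so $(uv^{-1})^n=u^nv^{-n}$ for each edge from $u$ to $v$. The image of every relator therefore telescopes to $1$, and $\phi$ is a well-defined homomorphism into $H_\Delta$.

The same identity, written as $u^n=\phi(e)^nv^n$, shows that $\phi(P)\langle u\rangle=\phi(P)\langle v\rangle$ for adjacent $u$ and $v$. By connectedness, the set $\phi(P)\langle v\rangle$ is the same for every vertex $v$. It is thus closed under right multiplication by all the generators and their inverses, and so is the whole of $G_\Delta$. Since $\phi(p)v^n$ has exponent sum $n$, it follows that $\phi(P)=H_\Delta$.

To prove injectivity, define a *line of slope $n$* to be a pair $(f,n)$, where $n\in\mathbb Z$ and $f\colon V\to P$ satisfies
$$f(v)=f(u)\,e^n\qquad\text{for every directed edge $e$ from $u$ to $v$.}$$
Given $p\in P$, $u\in V$ and $n\in\mathbb Z$, there is exactly one line of slope $n$ with $f(u)=p$. Indeed, we are forced to put $f(w)=p\,c^{[n]}$, where $c$ is a path from $u$ to $w$. This value does not depend on $c$, because $c^{[n]}d^{[n]}=1$ in $P$ for any fixed path $d$ from $w$ back to $u$. Appending an edge to $c$ shows that $(f,n)$ is a line.

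Denote this line by $[p,u,n]$. For each fixed $u$, the pairs $(p,n)\in P\times\mathbb Z$ thus parametrize the set of lines bijectively. For an edge $e$ from $u$ to $v$, the two parametrizations are related by
$$[p,u,n]=[pe^n,v,n].\tag{1}$$

Let each vertex $v$ permute the lines, on the right, by keeping the value at $v$ fixed and raising the slope by one:
$$[p,v,n]\cdot v=[p,v,n+1].$$
If $e$ runs from $u$ to $v$, then two applications of (1) give
$$[p,u,n]\cdot v=[pe^n,v,n+1]=[pe^{-1},u,n+1].\tag{2}$$
Hence $uv$ and $vu$ both send $[p,u,n]$ to $[pe^{-1},u,n+2]$, and we have an action of $G_\Delta$. Also by (2), $uv^{-1}$ sends $[p,u,n]$ to $[pe,u,n]$.

The lines of slope zero are the constant functions, so $[p]=[p,u,0]$ does not depend on $u$. We have just shown that $[p]\cdot\phi(e)=[pe]$ for every $p\in P$ and every generator $e$. Therefore $[1]\cdot\phi(q)=[q]$ for all $q\in P$, and $\phi(q)=1$ implies $q=1$. $\square$

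**Remark.** The action is the right regular action of $G_\Delta$, described in terms of $P$ alone. An element $g\in G_\Delta$ of exponent sum $n$ determines the function $v\mapsto gv^{-n}$ from $V$ to $H_\Delta$. Once $P$ is identified with $H_\Delta$, this is a line of slope $n$. Replacing $g$ by $gv$ raises the slope by one and leaves the value at $v$ unchanged. Note also that the proof uses neither the finiteness of $\Delta$ nor its simplices of dimension greater than one.

The next two statements are also from [4]. We follow the argument given there, except that we quote the edge-path description of the fundamental group [8, §3.6]. This says that every element of $\pi_1(\Delta,a)$, for $a$ a vertex, is represented by a closed path at $a$. Two such paths represent the same element if and only if they are related by a sequence of insertions and deletions of directed cycles of length two or three.

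**Proposition 2 (Dicks–Leary).** *Suppose that $\Delta$ is connected, and let $c_1,\ldots,c_m$ be directed cycles whose conjugacy classes normally generate $\pi_1(\Delta)$. In Theorem 1 it suffices to take the following relators:*

*(a) $c^{[1]}$, for each directed cycle $c$ of length two;*

*(b) $c^{[1]}$ and $c^{[-1]}$, for each directed cycle $c$ of length three;*

*(c) $c_i^{[n]}$, for $1\le i\le m$ and $n\ne0$.*

*Proof.* Let $K$ be the group with these relators, and fix $n\neq0$. By (a), oppositely directed edges are mutually inverse in $K$. For a cycle $(e_1,e_2,e_3)$, the relators (b) give $e_1e_2=e_3^{-1}=e_2e_1$, and so $e_1^ne_2^ne_3^n=1$. Thus $c^{[n]}=1$ in $K$ for all cycles $c$ of length two or three.

It follows that $c\mapsto c^{[n]}$ induces a homomorphism $\pi_1(\Delta,a)\to K$. If an arbitrary cycle $c$ is joined to $a$ by a path, the resulting loop maps to a conjugate of $c^{[n]}$. By (c), the homomorphism kills a normal generating set, and so it is trivial. Hence $c^{[n]}=1$ in $K$ for every directed cycle $c$. $\square$

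**Corollary 3 (Bestvina–Brady, Dicks–Leary).** *If $\Delta$ is simply connected, then the directed edges and the relators (a) and (b) form a finite presentation of $H_\Delta$.*

*Proof.* Take $m=0$ in Proposition 2. $\square$
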